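# A short proof of the error exponent theorem for generalized random Gilbert–Varshamov codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Somekh-Baruch, Scarlett and Guillén i Fàbregas found an achievable error exponent for the generalized random Gilbert–Varshamov (RGV) ensemble and showed that it is tight for additive decoding metrics. We give a short proof of both parts in their full generality. For tightness, we generate the code by rejection sampling and apply one union bound to independent draws. We then pass from distributions to types by rounding the weights of a cycle decomposition. The only results quoted are the basic counting estimates of the method of types.

## 1. The theorem

Let $W$ be a discrete memoryless channel with finite alphabets $\mathcal X$ and $\mathcal Y$, and let $P$ be a distribution on $\mathcal X$. Let $P_n$ be an $n$-type with the same support as $P$ and with $\max_a|P_n(a)-P(a)|\le 1/n$. Write $T\subseteq\mathcal X^n$ for its type class and $\mu$ for the uniform distribution on $T$. We use $x,x',y$ for words of length $n$ and $a,a',b$ for letters.

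The *distance* $d$ and the *decoding metric* $q$ are continuous real functions of distributions on $\mathcal X\times\mathcal X$ and $\mathcal X\times\mathcal Y$, respectively. They are evaluated on a pair of words through its joint type, and $d(x,x')=d(x',x)$. The metric is *additive* if $q(Q)=\sum_{a,b}Q(a,b)q(a,b)$ for some real numbers $q(a,b)$.

Fix $\Delta\in\mathbb R$. Two words $x,x'$ *conflict* if $d(x,x')\le\Delta$. Let $N(x)$ be the set of words in $T$ that conflict with $x$.

Let $M=M_n$ be integers with $\frac1n\log M\to R>0$. The **RGV codebook** $C_1,\dots,C_M$ is drawn sequentially, with $C_m$ uniform on
$$T\setminus\bigl(N(C_1)\cup\dots\cup N(C_{m-1})\bigr).$$
A uniformly chosen message $m$ is sent as $C_m$. If $y$ is received, an error occurs when $q(C_j,y)\ge q(C_m,y)$ for some $j\ne m$. Let $\bar P_e$ be the error probability averaged over the codebook.

For a distribution $V=V_{X\tilde XY}$ on $\mathcal X\times\mathcal X\times\mathcal Y$, put
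$$\Gamma(V)=D(V_{Y|X}\|W|V_X)+\bigl|I_V(\tilde X;X,Y)-R\bigr|_+,$$
and define
$$E(\Delta)=\min\bigl\{\Gamma(V):\ V_X=V_{\tilde X}=P,\ \ q(V_{\tilde XY})\ge q(V_{XY}),\ \ d(V_{X\tilde X})\ge\Delta\bigr\}.$$
Logarithms are natural, $|t|_+=\max\{t,0\}$, and $\min\emptyset=-\log 0=+\infty$.

**Theorem** ([1, Theorem 1]). *Suppose that, for some $\delta>0$,*
$$R\le\min\bigl\{I_Q(X;\tilde X):\ Q_X=Q_{\tilde X}=P,\ d(Q)\le\Delta\bigr\}-2\delta. \tag{1}$$
*Then the codebook is well defined for large $n$, and*
$$\liminf_{n\to\infty}-\tfrac1n\log\bar P_e\ \ge\ E(\Delta). \tag{2}$$
*If $q$ is additive, then for every $\epsilon>0$,*
$$\limsup_{n\to\infty}-\tfrac1n\log\bar P_e\ \le\ E(\Delta+\epsilon). \tag{3}$$

## 2. Previous work and what is new

The ensemble and the theorem are due to Somekh-Baruch, Scarlett and Guillén i Fàbregas [1]. They also showed that a suitable distance recovers the exponent of Csiszár and Körner [2], which is at least the maximum of the random-coding and expurgated exponents.

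To my knowledge, the proof in [1] is the simplest one previously known for the full theorem. Later papers extend the construction to cost-constrained coding [3] and to joint source–channel coding [4], and prove achievability results. Truong and Guillén i Fàbregas [5] study the typical exponent and its concentration, building on the lemmas of [1].

Most of the work in [1] goes into the tightness statement (3). There are two difficulties, and we give a new, shorter argument for each.

**Dependence between codewords.** The proof in [1] has four ingredients:

- a lower bound on the joint law of two codewords, obtained by a recursion through all preceding codewords;
- an upper bound on the joint law of three codewords;
- uniformity of each codeword, proved by permutation symmetry;
- de Caen's second-moment inequality [6].

Lemma 1 below uses none of these. Its lower bound is a single union bound for independent random variables.

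**Approximation by types.** A minimizer $V$ must be approximated by types that have the prescribed marginals and satisfy the metric constraint exactly. In [1, Lemma 6] this takes two successive quantizations, followed by a corrective mixture and a case analysis. Lemma 2 below does it with one rounding. Zero transition probabilities need no separate treatment.

The method also determines $\bar P_e$ up to a factor $1+O(e^{-n\delta})$, which appears to be new. This is proved in Section 6 and is not needed for the theorem.

**Credit for the ingredients.** The upper bound in Lemma 1 and the type calculation in Section 5 are the usual arguments, essentially as in [1]. Rejection sampling is the standard description of random sequential packing [7]. That isolated draws survive is the familiar relation between Matérn's first and third hard-core models [8]. Cycle decomposition of circulations is classical, and rounding circulations to produce types appears, for example, in [9, Appendix]. What we need of these ideas is proved below.

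## 3. Comparison with independent draws

Put
$$v=\max_{x\in T}\mu(N(x)),\qquad \eta=Mv.$$
Codewords in different positions never conflict. So if $x$ is sent and $y$ is received, an error occurs exactly when another codeword lies in
$$B(x,y)=\{x'\in T\setminus N(x):\ q(x',y)\ge q(x,y)\}.$$
Define
$$\rho=\sum_{x\in T}\sum_y\mu(x)W^n(y|x)\min\bigl\{1,(M-1)\mu(B(x,y))\bigr\}.$$

**Lemma 1.** *If $M\ge2$ and $\eta\le\frac14$, then the codebook is well defined and $\frac14\rho\le\bar P_e\le2\rho$.*

*Proof.* At each step the excluded words have measure at most $\eta<1$, so the codebook is well defined.

Let $Z(x,y)$ count the positions $m$ such that $C_m=x$ and $C_j\in B(x,y)$ for some $j\ne m$. Then
$$\bar P_e=\sum_{x\in T}\sum_y W^n(y|x)\,\frac{\mathbb E Z(x,y)}{M}. \tag{4}$$
Fix $x$ and $y$, and write $Z=Z(x,y)$, $B=B(x,y)$ and $p=\mu(B)$.

*Upper bound.* Let $c=1/(1-\eta)$. Given all earlier codewords, the next one falls in any set $A$ with probability at most $c\mu(A)$. Hence $\Pr(C_m=x)\le c\mu(x)$. For $j\ne m$, applying the same bound to the later index and then to the earlier one gives
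$$\Pr(C_m=x,\ C_j\in B)\le c^2\mu(x)p.$$
By a union bound over $j$,
$$\mathbb EZ/M\le c^2\mu(x)\min\{1,(M-1)p\}.$$
Since $c^2\le 16/9$, (4) gives $\bar P_e\le2\rho$.

*Lower bound.* Let $U_1,U_2,\dots$ be independent with law $\mu$. Scan them in order, accept a draw if it conflicts with no previously accepted draw, and stop after $M$ acceptances. Given the past, the next accepted draw is uniform on the words still allowed. So the accepted draws form an RGV codebook.

The first $M$ draws are always scanned, and any one of them that conflicts with none of the other $M-1$ is accepted. From now on, all indices lie in $\{1,\dots,M\}$.

Fix $i$. Let $H$ be the event that $U_j\in B$ for some $j\ne i$, and on $H$ let $J$ be the least such $j$. Then
$$\Pr(H)=h(p),\qquad\text{where } h(p)=1-(1-p)^{M-1}.$$
Call $k\ne i$ a *spoiler* if $H$ occurs, $k\ne J$, and $U_k\in N(x)\cup N(U_J)$.

To bound the probability that a given $k$ is a spoiler, reveal $U_k$ last. Define $H_k$ and $J_k$ like $H$ and $J$, but using only the indices $j\notin\{i,k\}$. Then $H_k\subseteq H$, and both $H_k$ and $U_{J_k}$ are determined by draws other than $U_k$. If $k$ is a spoiler then $k\ne J$, so $H_k$ occurs and $J_k=J$. Therefore
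$$\Pr(k\text{ is a spoiler})\le\Pr\bigl(H_k,\ U_k\in N(x)\cup N(U_{J_k})\bigr)\le2v\Pr(H_k)\le2v\,h(p).$$
Let $G_i$ be the event that $H$ occurs and there is no spoiler. It is independent of $U_i$, and a union bound over $k$ gives
$$\Pr(G_i)\ge(1-2\eta)h(p).$$

Suppose that $G_i$ occurs and $U_i=x$. Then $U_i$ and $U_J$ do not conflict with each other, because $B\cap N(x)=\emptyset$. They conflict with none of the remaining first $M$ draws, because there is no spoiler. So both are accepted, and the codebook position taken by $U_i$ is counted by $Z$. Different draws take different positions, so summing over $i$ gives
$$\mathbb EZ/M\ge(1-2\eta)\,\mu(x)\,h(p). \tag{5}$$
Finally, $1-2\eta\ge\frac12$ and
$$h(p)\ge1-e^{-(M-1)p}\ge\tfrac12\min\{1,(M-1)p\}.$$
Thus (4) gives $\bar P_e\ge\rho/4$. ∎

## 4. Rounding along cycles

Let $\mathcal S$ be the compact set of distributions on $\mathcal X\times\mathcal X\times\mathcal Y$ that vanish on every triple $(a,a',b)$ with $W(b|a)=0$. The function $\Gamma$ is finite and continuous on $\mathcal S$, and infinite outside it. For real functions $g$ and $K$ on triples, write $\langle g,K\rangle=\sum g(a,a',b)K(a,a',b)$.

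**Lemma 2.** *Let $V\in\mathcal S$ satisfy $V_X=V_{\tilde X}=P$. Let $g$ satisfy $\langle g,V\rangle\ge0$ and $g(a,a,b)=0$ for all $a,b$. Then for all large $n$ there are $n$-types $V_n\in\mathcal S$ such that*
$$(V_n)_X=(V_n)_{\tilde X}=P_n,\qquad\langle g,V_n\rangle\ge0,\qquad V_n\to V.$$

*Proof.* Regard $(a,a',b)$ as an arc from $a$ to $a'$ with label $b$ and weight $V(a,a',b)$. Since $V_X=V_{\tilde X}$, the weight entering each vertex equals the weight leaving it. Hence
$$V=\sum_\gamma\lambda_\gamma\mathbf 1_\gamma,\qquad\lambda_\gamma>0,$$
is a finite combination of indicators of directed cycles $\gamma$, with loops allowed. To see this, follow arcs of positive weight until a vertex repeats, and subtract the largest possible multiple of the cycle found. This preserves the balance and removes an arc, so repeating it exhausts $V$.

Put $s=n-\sqrt n$ and
$$K=\sum_\gamma k_\gamma\mathbf 1_\gamma,\qquad
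k_\gamma=\begin{cases}\lceil s\lambda_\gamma\rceil&\text{if }\langle g,\mathbf 1_\gamma\rangle\ge0,\\ \lfloor s\lambda_\gamma\rfloor&\text{otherwise.}\end{cases}$$
Then $K$ takes nonnegative integer values, vanishes wherever $V$ does, and satisfies
$$K_X=K_{\tilde X},\qquad K=sV+O(1),\qquad\langle g,K\rangle\ge s\langle g,V\rangle\ge0.$$

The integer $r_a=nP_n(a)-K_X(a)$ equals $0$ if $P(a)=0$, and equals $\sqrt n\,P(a)+O(1)$ otherwise. So $r_a\ge0$ for large $n$. For each $a$, choose $b_a$ with $W(b_a|a)>0$ and add weight $r_a$ to the loop $(a,a,b_a)$. This makes both input marginals equal to $nP_n$. It leaves $\langle g,K\rangle$ unchanged, since $g$ vanishes on loops. Dividing by $n$ gives the required type, with $V_n=V+O(n^{-1/2})$. ∎

## 5. Proof of the theorem

We use three standard facts [10, Chapter 2]. The implied constants depend only on the alphabet sizes.

**(T1)** The number of $n$-types on a fixed finite alphabet is at most polynomial in $n$.

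**(T2)** Let $z$ be a word over a finite alphabet. Let $Q_{Z\tilde X}$ be an $n$-type such that $Q_Z$ is the type of $z$ and $Q_{\tilde X}=P_n$. Then
$$\mu\{x':(z,x')\text{ has type }Q\}=e^{-nI_Q(\tilde X;Z)+O(\log n)}.$$

**(T3)** If $x\in T$ and $Q_{XY}$ is an $n$-type with $Q_X=P_n$, then
$$W^n\bigl(\{y:(x,y)\text{ has type }Q\}\,\big|\,x\bigr)=e^{-nD(Q_{Y|X}\|W|P_n)+O(\log n)}.$$

**Step 1: Lemma 1 applies.** Let $I_n$ be the least mutual information of an $n$-type $Q_{X\tilde X}$ with both marginals $P_n$ and $d(Q)\le\Delta$. Every limit point of such types, as $n\to\infty$, is feasible in (1). By compactness and continuity, $\liminf I_n\ge R+2\delta$.

By (T1) and (T2), $v\le e^{-nI_n+O(\log n)}$. Hence $\eta\le e^{-n\delta}\le\frac14$ for large $n$.

**Step 2: evaluating $\rho$.** Let $\mathcal V_n$ be the set of $n$-types $V\in\mathcal S$ with
$$V_X=V_{\tilde X}=P_n,\qquad q(V_{\tilde XY})\ge q(V_{XY}),\qquad d(V_{X\tilde X})>\Delta.$$
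For $V\in\mathcal V_n$, let $\alpha_V$ be the probability under $\mu(x)W^n(y|x)$ that $(x,y)$ has type $V_{XY}$. For any such pair, let $\beta_V$ be the $\mu$-measure of the words $x'$ for which $(x,x',y)$ has type $V$. This number depends only on $V$.

If $W^n(y|x)>0$, then $\mu(B(x,y))$ is the sum of $\beta_V$ over those $V\in\mathcal V_n$ whose marginal $V_{XY}$ is the type of $(x,y)$. The function $t\mapsto\min\{1,t\}$ is nondecreasing and subadditive on $[0,\infty)$. So $\rho$ lies between the maximum and the sum, over $V\in\mathcal V_n$, of the numbers
$$\alpha_V\min\{1,(M-1)\beta_V\}=e^{-n\Gamma(V)+o(n)}.$$
This equality holds uniformly in $V$, by (T3) and by (T2) with $z=(x,y)$. Now (T1) and Lemma 1 give
$$-\tfrac1n\log\bar P_e=\min_{V\in\mathcal V_n}\Gamma(V)+o(1), \tag{6}$$
where both sides are infinite if $\mathcal V_n$ is empty.

**Step 3: proof of (2).** Every limit point of minimizers in (6) lies in $\mathcal S$ and, by continuity of $d$ and $q$, is feasible for $E(\Delta)$. Since $\Gamma$ is continuous on the compact set $\mathcal S$, (2) follows.

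**Step 4: proof of (3).** Let $q$ be additive. We may assume that $E(\Delta+\epsilon)$ is finite, and we let $V\in\mathcal S$ attain it. Apply Lemma 2 with
$$g(a,a',b)=q(a',b)-q(a,b).$$
The resulting types $V_n\in\mathcal S$ have input marginals $P_n$ and satisfy the metric constraint. Moreover,
$$d\bigl((V_n)_{X\tilde X}\bigr)\to d(V_{X\tilde X})\ge\Delta+\epsilon,$$
so $V_n\in\mathcal V_n$ for large $n$. Since $\Gamma(V_n)\to\Gamma(V)=E(\Delta+\epsilon)$, (6) gives (3). ∎

## 6. Complements

The proof of the theorem is complete. We record a sharper estimate and two remarks.

With $h$ as in Lemma 1, let
$$\pi=\sum_{x\in T}\sum_y\mu(x)W^n(y|x)\,h\bigl(\mu(B(x,y))\bigr).$$
This is the error probability of $M$ independent codewords when competitors that conflict with the transmitted word are ignored.

**Proposition 3.** *If $M\ge2$ and $\eta\le\frac14$, then*
$$(1-2\eta)\,\pi\le\bar P_e\le(1-\eta)^{-2}\,\pi.$$
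*In particular, under (1) we have $\bar P_e=(1+O(e^{-n\delta}))\,\pi$, whether or not $q$ is additive.*

*Proof.* The lower bound follows from (4) and (5).

For the upper bound, fix $x,y,m$ and keep the notation $B,p,c$ from Lemma 1. Modify the construction by setting $C_m=x$ regardless of the past, leaving the rule at all other steps unchanged. The probability of a codebook is a product of one factor per step, and only the $m$th factor changes. So the original probability of any codebook with $C_m=x$ is at most $c\mu(x)$ times its modified probability.

In the modified construction, each of the other $M-1$ codewords avoids $B$ with conditional probability at least $1-\min\{1,cp\}$. Thus, in the original construction,
$$\Pr(C_m=x,\ C_j\in B\text{ for some }j\ne m)\le c\mu(x)\,h(\min\{1,cp\})\le c^2\mu(x)\,h(p).$$
The last step uses that $h$ is concave on $[0,1]$ with $h(0)=0$. Now apply (4). The final assertion follows from Step 1. ∎

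**Non-additive metrics.** It is remarked in [1] that (3) holds for any continuous $q$ if the metric constraint is strengthened to $q(V_{\tilde XY})\ge q(V_{XY})+\epsilon$. Step 4 proves this too: apply Lemma 2 with $g=0$ and use the continuity of $q$.

**Channels with zeros.** The proof of [1, Lemma 6] restores the metric constraint by mixing in a conditional law that maximizes the metric gap. It shows that this maximum is nonnegative by exchanging $X$ and $\tilde X$. If $W$ has zero entries, that exchange need not preserve $\mathcal S$, so the step needs a further argument. Lemma 2 stays in $\mathcal S$ by construction.
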